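# $N$-body scattering at one energy: recovering a pair potential from its bound state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fixed energy inverse problem for $N$-body Schrödinger operators whose pair potential has a bound state but need not decay exponentially. One entry of the scattering matrix at a single energy is shown to determine the potential in two cases: rapidly decreasing potentials with a non-zero moment, for $N\ge4$, and potentials with a power tail of irrational order, for $N\ge3$. In the second case, for three particles, the singularities of that entry are enough.

## 1. Introduction

This paper concerns the recovery of a pair potential from $N$-body scattering data at one energy. We show that a potential which has a bound state can be recovered exactly, without any assumption of exponential decay. To do so we use a third particle as a probe, and extract from the scattering matrix every moment of the probability density of the bound pair.

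Recall that $N$ distinguishable particles of mass $m$ in $\mathbb R^d$, $d\ge2$, interacting through an even real potential $V$, are described by
$$H=-\frac1{2m}\sum_i\Delta_{x_i}+\sum_{i<j}V(x_i-x_j),$$
with the centre of mass removed. Suppose that the two-body operator has a ground state, of energy $\epsilon<0$. Let $\alpha$ be the channel in which particles 1 and 2 are in this state and the others are free, and let $S_\alpha(\lambda)$ be the entry of the scattering matrix from $\alpha$ to itself. We call an energy *regular* if it is neither a threshold nor an eigenvalue. All positive energies are regular.

The high energy inverse problem is well understood, see [EW]. For two bodies, one energy determines exponentially decaying potentials [N1], and some potentials which are analytic at infinity [WY, DN]. It does not determine Schwartz potentials, since transparent ones exist in the plane [GN]. An interval of energies determines the Fourier transform on a ball [N2].

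For three bodies, Vasy [V] showed that the free-to-free matrix at one energy determines the two-body matrices on an interval, and hence exponentially decaying pair potentials. Uhlmann and Vasy [UV2] indicate the extension to $N$ bodies. They ask whether an interval of energies also determines a Schwartz potential, because this would carry the many-body result over to that class. For two-cluster data, they recover the Fourier transform of the effective interaction on a ball, from an interval of energies, when the unknown potentials are small [UV1]. We know of no fixed energy uniqueness theorem for two-cluster data.

Our methods come from the work of Christiansen and Joshi on stratified media [CJ], which builds on [MZ, JS]. We use two of their ideas.

- At fixed energy, the direction of a wave decides how much of the energy goes into its motion across the layer. The scattering matrix therefore contains the data of the layer on a whole interval of energies, and these data can be continued analytically.
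- An approximate eigenfunction can be built by solving transport equations at infinity. The first term in which two perturbations differ then appears through its integrals along rays.

In [CJ] the second idea gives the asymptotic expansion of the perturbation. Here the expansion is that of the potential created by a bound pair. Its coefficients are moments of an exponentially decaying density, so they determine the density, and the density determines the potential. This last step is the elementary case of the Hohenberg–Kohn argument [HK].

We call a function *rapidly decreasing* if it is $O(\langle w\rangle^{-M})$ for every $M$. No smoothness is assumed. Our first main result is

**Theorem 1.1.** *Let $N\ge4$. Let $V,V'$ be even and rapidly decreasing, with the same ground state energy $\epsilon<0$, and suppose that some moment $\int w^\mu V(w)\,dw$ is non-zero. If $S_\alpha(\lambda)=S'_\alpha(\lambda)$ at one energy $\lambda>\epsilon$ which is regular for both, then $V=V'$.*

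The number $\epsilon$ fixes the wave number in the channel $\alpha$, and we regard it as part of the data.

We say that $V$ *has tail* $\kappa|w|^{-\rho}$ if $V-\kappa|w|^{-\rho}$ is $O(|w|^{-M})$ at infinity for every $M$. Our second main result is

**Theorem 1.2.** *Let $N\ge3$. Let $V,V'$ be even and bounded, with the same ground state energy $\epsilon<0$, and with non-zero tails $\kappa|w|^{-\rho}$ and $\kappa'|w|^{-\rho'}$. Suppose that $\rho,\rho'>1$ and that $\rho$ is irrational. If $S_\alpha(\lambda)=S'_\alpha(\lambda)$ at one energy $\lambda>\epsilon$ which is regular for both, then $V=V'$. For $N=3$ it suffices that $S_\alpha(\lambda)-S'_\alpha(\lambda)$ have a smooth kernel.*

For two bodies, by contrast, the singularities of the scattering matrix do not see a rapidly decreasing change of the potential. Unequal masses and distinct pair potentials are treated in Theorem 6.1.

Theorem 1.1 settles the many-body problem behind the question in [UV2] for potentials with a bound state and a non-zero moment. We do not answer the two-body question itself. We also prove nothing for potentials without a bound state, or for tails of rational order.

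In Section 3 we define the scattering matrix and show that it determines those of subsystems. In Section 4 we construct approximate eigenfunctions and compute the scattering matrix at large impact parameter. Section 5 is devoted to analytic continuation in the wave number. The theorems are proved in Section 6.

## 2. Assumptions and Notation

We now allow arbitrary masses $m_i$ and real measurable potentials $V_{ij}(x_i-x_j)$, with $V_{ji}(w)=V_{ij}(-w)$. Throughout,
$$|V_{ij}(w)|\le C\langle w\rangle^{-\rho}\quad\text{for some }\rho>1.$$
On $X=\{\sum m_ix_i=0\}$ we use the norm $|x|^2=2\sum m_i|x_i|^2$, so that $H=-\Delta+\sum_{i<j}V_{ij}$. We put $X_{ij}=\{x_i=x_j\}$.

For a cluster decomposition $a$, write $X=X^a\oplus X_a$ for the splitting into internal and inter-cluster variables, and $\mathbb S_a$ for the unit sphere of $X_a$. Then $H=H_a+I_a$, where $H_a=H^a-\Delta_{X_a}$ and $I_a$ is the sum of the potentials between different clusters.

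We only need two kinds of channel $\alpha=(a,\epsilon_\alpha,\psi_\alpha)$. One is the free channel, with $\epsilon_\alpha=0$ and $\psi_\alpha=1$; its scattering matrix is denoted by $S_0$. In the other, one pair is in a normalized eigenstate $\psi_\alpha$ of negative energy $\epsilon_\alpha$, and the remaining particles are free. Such a $\psi_\alpha$ and its gradient decay exponentially.

Let $J_\alpha\phi=\psi_\alpha\otimes\phi$ and $H_\alpha=\epsilon_\alpha-\Delta_{X_a}$. The wave operators
$$W_\alpha^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}J_\alpha e^{-itH_\alpha}$$
exist and are isometric. For each sign, the ranges for different channels are orthogonal. For two and three particles we use asymptotic completeness: the ranges for all channels, including any with zero-energy bound pairs, span the continuous subspace [DG, Chapter 6].

Put $L^2_\delta=\langle x\rangle^{-\delta}L^2$. Let $\|f\|_j$ be the $L^2$ norm on $\{2^j\le\langle x\rangle<2^{j+1}\}$. The spaces $B$, $B^*$ and $B_0^*$ are defined respectively by
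$$\sum_j2^{j/2}\|f\|_j<\infty,\qquad \sup_j2^{-j/2}\|f\|_j<\infty,\qquad 2^{-j/2}\|f\|_j\to0.$$

We use the limiting absorption principle in the following form [JP, AIIS]. The non-regular energies form a closed countable subset of $(-\infty,0]$. Near a regular energy, $R(\mu)=(H-\mu)^{-1}$ is uniformly bounded from $B$ to $B^*$. As a map $L^2_\delta\to L^2_{-\delta}$, $\delta>1/2$, it is norm continuous up to the real axis from either side. The same holds after adding to $H$ a rapidly decreasing function on $X$.

When $N=3$ and $\alpha$ is the ground state channel of the pair $(12)$, we drop the subscript from $\psi$ and $\epsilon$. We then use the coordinates
$$w=x_1-x_2,\qquad y=x_3-c_1x_1-c_2x_2,\qquad c_j=\frac{m_j}{m_1+m_2},$$
and choose the unit of length so that $\Delta_{X_a}=\Delta_y$. We take $\psi>0$ and $\int\psi^2\,dw=1$, and set $n=\psi^2$. Then
$$I_a=V_{31}(y-c_2w)+V_{32}(y+c_1w).$$
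The *effective potential* $V_\alpha(y)=\int I_a\,n\,dw$ satisfies, for integrable potentials,
$$\hat V_\alpha(\xi)=\hat V_{31}(\xi)\,\hat n(c_2\xi)+\hat V_{32}(\xi)\,\hat n(-c_1\xi).\tag{2.1}$$

We shall use one of the following hypotheses, in which $\epsilon<0$ is the ground state energy of the pair $(12)$.

**(H1)** $V_{12},V_{31},V_{32}$ are rapidly decreasing, and the two-body operators of the pairs $(31)$ and $(32)$ are bounded below by $\epsilon$. We put $\kappa_j=\int V_{3j}$.

**(H2)** $V_{3j}$ has tail $\kappa_j|w|^{-\rho}$ for $j=1,2$, where $\rho>1$ is irrational.

In either case we set $A_l=\kappa_1(-c_2)^l+\kappa_2c_1^l$.

## 3. The scattering matrix

### 3.1. The scattering matrix at a fixed energy

Let $E>\epsilon_\alpha$ and $k=\sqrt{E-\epsilon_\alpha}$. Let $\Gamma_\alpha(E)$ restrict the Fourier transform on $X_a$ to the sphere of radius $k$, normalized so that $\phi\mapsto\Gamma_\alpha(\cdot)\phi$ is unitary. Put
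$$u_{\alpha,g}=J_\alpha\Gamma_\alpha(E)^*g=c(k)\,\psi_\alpha\int_{\mathbb S_a}e^{ik\omega\cdot x_a}g(\omega)\,d\omega .$$

Call $g$ *admissible* if it is smooth and its support avoids $X_{ij}$ whenever $i,j$ lie in different clusters of $a$. Then $u_{\alpha,g}\in B^*$, and it decreases rapidly outside any conic neighbourhood of $\pm\operatorname{supp}g$. Hence $I_au_{\alpha,g}\in L^2_\delta$ for $\delta<\rho-1/2$. For regular $E$ we may therefore define
$$\Phi(E)g=u_{\alpha,g}-R(E-i0)I_au_{\alpha,g}.$$
This solves $(H-E)\Phi(E)g=0$. If $\theta\in C_c^\infty$ is supported in regular energies, Cook's formula gives
$$W_\alpha^+\int\theta(E)\Gamma_\alpha(E)^*g\,dE=\int\theta(E)\Phi(E)g\,dE.\tag{3.1}$$

Let $S_\alpha(E)$ be the fibres of $(W_\alpha^+)^*W_\alpha^-$, which so far are defined only almost everywhere. We shall use the following boundary pairing to read off $S_\alpha(\lambda)$ from approximate eigenfunctions.

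**Lemma 3.1.** *On the regular energies $S_\alpha$ has a weakly continuous version, consisting of contractions, and $\mathcal F=2\pi i\,\Phi(\lambda)^*$ is bounded from $B$ to $L^2(\mathbb S_a)$.*

*Let $\beta$ be a channel with decomposition $a'$ and $\epsilon_\beta<\lambda$. Let $e\in X_a\cap X_{a'}$ be a unit vector and $z=x\cdot e$. Let $\chi_+(z)$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and put $\chi_-=1-\chi_+$. If $g,h$ are admissible and supported in $\{\omega\cdot e>0\}$, then*

(a) $\mathcal F(H-\lambda)\chi_+u_{\beta,h}=\delta_{\alpha\beta}h$;

(b) $\mathcal F(H-\lambda)\chi_-u_{\alpha,g}=-S_\alpha(\lambda)g$;

(c) $\mathcal F(H-\lambda)v=0$ *if* $v,\nabla v\in B_0^*$ *and* $(H-\lambda)v\in B$.

*Proof.* Let $f\in L^2_\delta$, $\delta>1/2$. By (3.1), $\Phi(E)^*f=\Gamma_\alpha(E)(W^+_\alpha)^*f$ for almost every $E$. On a small interval $\mathcal J$ of regular energies, Stone's formula gives
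$$\int_{\mathcal J}\|\Phi(E)^*f\|^2\,dE\le\|1_{\mathcal J}(H)f\|^2\le C|\mathcal J|\,\|f\|_B^2 .$$
Thus $|\langle f,\Phi(E)g'\rangle|\le C\|f\|_B\|g'\|$ for admissible $g'$ and almost every $E$. By continuity this holds for every $E$, so $\mathcal F$ is bounded.

Let $\phi=\int\theta\,\Gamma_\beta^*h\,dE$ and $\phi'=\int\theta'\,\Gamma_\alpha^*g'\,dE$. Put $f(E)=(H-E)\chi_+u_{\beta,h}$, which lies in $L^2_\delta$ for some $\delta>1/2$. The vector $e^{itH}\chi_+J_\beta e^{-itH_\beta}\phi$ tends to $W_\beta^+\phi$ as $t\to+\infty$, and to $0$ as $t\to-\infty$. Its derivative is
$$ie^{itH}\int e^{-itE}\theta(E)f(E)\,dE.$$
Pair this with $W_\alpha^+\phi'$ and integrate in $t$. By (3.1) and Plancherel's theorem,
$$\langle W_\beta^+\phi,W_\alpha^+\phi'\rangle=2\pi i\int\theta\,\overline{\theta'}\,\langle f(E),\Phi(E)g'\rangle\,dE .$$
The last bracket is continuous in $E$, and (a) follows.

With $\chi_-$ and $\beta=\alpha$ the two limits are $0$ and $W_\alpha^-\phi$, which gives (b) almost everywhere. The left side of (b) is weakly continuous, and as $e$ varies the functions $g$ span a dense subspace. This produces the continuous version of $S_\alpha$, for which (b) holds at every regular energy.

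For (c), insert a cut-off to $|x|\le r$ and integrate by parts. The commutator term is $O(r^{-1})\,o(r^{1/2})\,O(r^{1/2})$, which tends to zero. ∎

Adding (a) and (b), with $\beta=\alpha$, we obtain the usual formula
$$\langle(1-S_\alpha(\lambda))g,g'\rangle=2\pi i\big(\langle I_au_{\alpha,g},u_{\alpha,g'}\rangle-\langle R(\lambda+i0)I_au_{\alpha,g},I_au_{\alpha,g'}\rangle\big).\tag{3.2}$$

### 3.2. The scattering matrices of subsystems

Fix a regular $\lambda>\epsilon_\alpha$ and let $k=\sqrt{\lambda-\epsilon_\alpha}$. Let $b$ be obtained from $a$ by joining two clusters, and suppose that $X_b\neq\{0\}$. We allow two cases.

(i) Both clusters are single particles. We put $\mathcal J=(\epsilon_\alpha,\lambda)$.

(ii) One is the bound pair and the other is a single particle. We put $\mathcal J=(\epsilon_\alpha,\min(\lambda,0))$.

Then $\alpha$ is also a channel of $H^b$, with wave operators $W_\alpha^{b,\pm}$ and scattering matrix $S^b_\alpha(E)$ on $L^2(\mathbb S^{d-1})$. In case (i) this is the two-body matrix at energy $E-\epsilon_\alpha$.

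Write $\omega\in\mathbb S_a$ as $(\omega^b,\omega_b)$. Let $\tilde S$ act by $S_\alpha^b(\epsilon_\alpha+k^2|\omega^b|^2)$ in the variable $\omega^b/|\omega^b|$. Choose $q\in X_b$ outside every $X_{ij}$ with $i,j$ in different clusters of $b$, and let $T_L$ be multiplication by $e^{-ikLq\cdot\omega}$.

The next proposition is a fixed energy form of the cluster property [Hu]. For the free channel and Schwartz potentials, compare [V, UV2].

**Proposition 3.2.** *If $g\in L^2(\mathbb S_a)$ is supported where $\epsilon_\alpha+k^2|\omega^b|^2\in\mathcal J$, then*
$$T_L^{-1}S_\alpha(\lambda)T_Lg\to\tilde Sg\quad\text{as }L\to\infty.$$
*In particular, $S_\alpha(\lambda)$ determines $S^b_\alpha(E)$ for almost every $E\in\mathcal J$.*

*Proof.* For a channel with decomposition $a'$ finer than $b$, call $\omega\in\mathbb S_{a'}$ *clear* if it lies in none of the spaces $(X_{ij}\cap X_{a'})+\mathbb Rq$, where $i,j$ are in different clusters of $a'$. These spaces have codimension at least $d-1$, so clear directions form an open set of full measure.

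Let $K$ be a compact set of clear directions. For $x$ in a small conic neighbourhood of $\pm K$, and for the same pairs $i,j$,
$$\operatorname{dist}(Lq+x,X_{ij})\ge c|x|,\tag{3.3}$$
with $c$ independent of $L$. Indeed, either $q\in X_{ij}$ and $\omega\notin X_{ij}$, or $q$ and $\omega$ are linearly independent modulo $X_{ij}$.

By density we may take $g$ smooth and supported in clear directions. We may also assume that on its support the subsystem energies lie in a compact subset of $\mathcal J$, and that $\omega\cdot e>0$ for some unit vector $e\in X_b$.

*An eigenfunction of $H_b$.* We treat $z=x\cdot e$ as a time variable. For fixed $z$ we have $u_{\alpha,g}=J_\alpha\phi(z)$, where $\phi(z)\in L^2(X_a\cap e^\perp)$ and
$$\phi(z)=e^{izQ_\alpha}\phi(0),\qquad Q_\alpha=(\lambda-\epsilon_\alpha+\Delta)^{1/2}.$$
Put $U(z)=W_\alpha^{b,-}\phi(z)$. By the intertwining property $(H_b-\lambda)U=0$, and both $U(z)$ and $\partial_zU(z)$ are bounded in $H^2(e^\perp)$.

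By asymptotic completeness, $U(z)=\sum_\beta W_\beta^{b,+}\phi_\beta(z)$. In case (i) only $\beta=\alpha$ occurs. In case (ii) the subsystem energy is negative, so the sum runs over finitely many bound pairs of negative energy. The momentum in $X_b$ is conserved. Hence $J_\beta\phi_\beta=u_{\beta,h_\beta}$, where $h_\beta\in L^2$ is supported in $\{\omega\cdot e\ge c\}$ for some $c>0$, and $h_\alpha=\tilde Sg$.

We claim that
$$\|(W_\beta^{b,\pm}-J_\beta)e^{izQ_\beta}\phi_0\|\to0\quad\text{as }z\to\pm\infty.$$
By density we may suppose that $\hat\phi_0\in C_c^\infty$, and that on its support $Q_\beta$ and the relative momentum $\xi^b$ of the two clusters do not vanish. After a further free evolution for time $\pm t$, $t\ge0$, the clusters are separated by $(z/Q_\beta\pm2t)\xi^b$, up to rapidly decreasing errors. Cook's estimate then bounds the norm by $C\int_0^\infty(t+|z|)^{-\rho}dt$, which proves the claim.

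Consequently $U-u_{\alpha,g}\to0$ as $z\to-\infty$, and $U-\sum u_{\beta,h_\beta}\to0$ as $z\to+\infty$, in $L^2(e^\perp)$. By interpolation with the $H^2$ bound, and by the same argument for $\partial_zU$, the gradients converge too.

*An approximate eigenfunction of $H$.* Given $\eta>0$, choose smooth $h'_\beta$ with $\|h'_\beta-h_\beta\|<\eta$, supported in clear directions with $\omega\cdot e\ge c/2$. Let $\theta\in C_c^\infty(X)$ equal $1$ near $0$. Take its support so small that $q+\operatorname{supp}\theta$ misses every $X_{ij}$ with $i,j$ in different clusters of $b$. With $\theta_L=\theta(x/L)$, set
$$u^\#=\chi_-u_{\alpha,g}+\chi_+\sum_\beta u_{\beta,h'_\beta},\qquad v=u^\#+\theta_L(U-u^\#).$$
Let $H_L$ be $H$ with its potentials evaluated at $x+Lq$. Then
$$(H_L-\lambda)v=\theta_LI_b(\cdot+Lq)U+[-\Delta,\theta_L](U-u^\#)+(1-\theta_L)(H_L-\lambda)u^\#.$$

We translate by $Lq$ and estimate each term in $B$. The first two terms are supported in $|x|\le CL$, where the $B$ norm is at most $CL^{1/2}$ times the $L^2$ norm. The first is therefore $O(L^{1-\rho})$. The second is at most
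$$CL^{-1/2}\|U-u^\#\|_{H^1(|z|\le CL)}\le C\eta+o(1),$$
with $C$ independent of $\eta$.

The third term is supported in $|x|\ge cL$, where $\langle x+Lq\rangle\le C|x|$. By (3.3), it is bounded by $C|x|^{-\rho}$ times a fixed element of $B^*$, plus a fixed rapidly decreasing function. The translate therefore has norm $O(L^{\delta+1/2-\rho})$ in $L^2_\delta$, for $1/2<\delta<\rho-1/2$.

Translation by $Lq$ replaces $g$ and $h'_\alpha$ by $T_Lg$ and $T_Lh_\alpha'$. Lemma 3.1 now gives
$$\|T_Lh'_\alpha-S_\alpha(\lambda)T_Lg\|\le C\eta+o(1).$$
Let $L\to\infty$ and then $\eta\to0$. ∎

## 4. The approximate eigenfunctions at large impact parameter

In this section $N=3$, $\alpha$ is the ground state channel of the pair $(12)$, and (H2) holds. Irrationality is not needed until Section 6. Every smooth function on $\mathbb S_a=\mathbb S^{d-1}$ is admissible. Put
$$I_l(w,y)=\frac{A_l}{l!}(w\cdot\nabla_y)^l|y|^{-\rho},\qquad V_{\alpha,l}(y)=\int I_l\,n\,dw .$$
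Taylor's formula for $|w|\le|y|/4$, and the boundedness of $I_a$ otherwise, show that
$$\Big|I_a-\sum_{l<M}I_l\Big|\le C_M\langle w\rangle^{M+\rho}|y|^{-M-\rho},\qquad|y|\ge1.\tag{4.1}$$

Fix a regular $\lambda>\epsilon$, a unit vector $e\in\mathbb R^d$ and a non-zero $q\perp e$. Let $T_L$ again be multiplication by $e^{-ikLq\cdot\omega}$. The main result of this section is the following expansion. For the regularity of two-cluster amplitudes in general, see [S].

**Proposition 4.1.** *Let $g$ be smooth and supported in $\{\omega\cdot e>0\}$. There are smooth functions $h_{jl}$ such that, in $L^2(\mathbb S^{d-1})$,*
$$T_L^{-1}S_\alpha(\lambda)T_Lg\sim g+\sum_{j\ge1,\ l\ge0}L^{-j(\rho-1)-l}h_{jl},\qquad L\to\infty .$$
*Moreover,*
$$h_{1l}(\omega)=\frac{g(\omega)}{2ik}\int_{\mathbb R}V_{\alpha,l}(q+t\omega)\,dt+\tilde h_l(\omega),$$
*where $\tilde h_0=0$, and $\tilde h_l$ depends on the potentials only through $V_{\alpha,0},\dots,V_{\alpha,l-1}$.*

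*Proof.* We follow the construction for guided waves in [CJ, Section 5.2]. The part of each error along $\psi$ is removed by a transport equation, and the rest by inverting $H^a-\epsilon$.

Write $y=(y',z)$ with $z=y\cdot e$, and $k\omega=(\eta,\zeta)$ with $\zeta=(k^2-|\eta|^2)^{1/2}$. With $\tau=z/L$, consider
$$u[f]=\int e^{i((y'-Lq)\cdot\eta+z\zeta)}f(w,\tau,\eta)\,d\eta .$$
Then $u_{\alpha,T_Lg}=u[\psi\tilde g]$, where $\tilde g(\eta)$ is $g$ times a fixed positive Jacobian.

Let $\mathcal A^\nu$ consist of the $f$ that are smooth in $(\tau,\eta)$, have $\eta$-support in $\operatorname{supp}\tilde g$, and satisfy
$$\|\langle w\rangle^M\partial_\tau^i\partial_\eta^\mu f\|_{L^2_w}=O(\langle\tau\rangle^{-\nu-i})\quad\text{for all }M,i,\mu.$$
The amplitudes constructed below satisfy the same bounds with two $w$-derivatives. We have
$$(H_a-\lambda)u[f]=u\big[(H^a-\epsilon)f-2i\zeta L^{-1}\partial_\tau f-L^{-2}\partial_\tau^2f\big].\tag{4.2}$$

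The phase is stationary at $y=LY$, where $Y=(q+\tau\eta/\zeta,\tau)$, and $|Y|$ is comparable to $\langle\tau\rangle$. Let $\Lambda=L\langle\tau\rangle$ and $f\in\mathcal A^0$. By non-stationary phase, $u[f]$ is $O((\Lambda+|y|)^{-\infty})$ outside a shell $C^{-1}\Lambda\le|y|\le C\Lambda$.

Let $v(y)$ be homogeneous of degree $-\nu$ and smooth away from $0$, and cut it off to a slightly larger shell. For fixed $z$, multiplication by $v$ acts in the variable $\eta$ as $\Lambda^{-\nu}$ times a semiclassical Fourier multiplier, with parameter $1/\Lambda$. The function it acts on has phase $\Lambda(\tau\zeta-q\cdot\eta)/\langle\tau\rangle$, and the coefficient of $\Lambda$ here is bounded in $C^\infty$. Stationary phase therefore gives
$$v\,u[f]\sim\sum_{i\ge0}L^{-\nu-i}u[v^{(i)}f],\qquad v^{(0)}=v(Y).$$
Here $v^{(i)}$ is a differential operator in $\eta$, linear in $v$, which maps $\mathcal A^0$ to $\mathcal A^{\nu+i}$. The remainder is smaller than any given power of $1/\Lambda$ once enough terms are taken. With (4.1) we obtain
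$$I_au[f]\sim\sum_{m\ge0}L^{-\rho-m}u[\mathcal I_mf],\qquad\mathcal I_m=\sum_{l+i=m}I_l^{(i)}:\mathcal A^0\to\mathcal A^\rho .\tag{4.3}$$

We seek $f\sim\sum L^{-j(\rho-1)-l}f_{jl}$, with $f_{00}=\psi\tilde g$ and $f_{0l}=0$ for $l>0$. Terms with a negative index are zero. By (4.2) and (4.3), it suffices to solve, for $j\ge1$,
$$(H^a-\epsilon)f_{jl}-2i\zeta\partial_\tau f_{j,l-1}-\partial_\tau^2f_{j,l-2}+\sum_m\mathcal I_mf_{j-1,l-1-m}=0.\tag{4.4}$$

Write $f_{jl}=p_{jl}(\tau,\eta)\psi+r_{jl}$ with $r_{jl}\perp\psi$. The eigenvalue $\epsilon$ is simple and isolated, so $H^a-\epsilon$ is invertible on $\psi^\perp$. By the Combes–Thomas estimate [CT], the inverse preserves polynomial weights. The part of (4.4) orthogonal to $\psi$ thus determines $r_{jl}\in\mathcal A^\rho$ from earlier terms.

The part along $\psi$, with $l+1$ in place of $l$, is the transport equation
$$2i\zeta\,\partial_\tau p_{jl}=-\partial_\tau^2p_{j,l-1}+\sum_m\langle\mathcal I_mf_{j-1,l-m},\psi\rangle .\tag{4.5}$$
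Its right side is a symbol of order $-\rho<-1$ in $\tau$. We integrate it from $-\infty$. Then $f_{jl}\in\mathcal A^0$, $\partial_\tau f_{jl}\in\mathcal A^\rho$, and $p_{jl}$ has a limit as $\tau\to+\infty$. Let $h_{jl}$ be this limit divided by the Jacobian.

Let $u$ be obtained by keeping the terms with $j,l\le M$, and let $h=g+\sum L^{-j(\rho-1)-l}h_{jl}$ be the corresponding finite sum. Every uncancelled amplitude in $(H-\lambda)u$ lies in $\mathcal A^\rho$. For $f\in\mathcal A^\rho$ and $1/2<\delta<\rho-1/2$, Plancherel's theorem in $y'$ and the localization to the shell give
$$\|u[f]\|_{L^2_\delta}=O(L^{\delta+1/2}).$$
Hence $\|(H-\lambda)u\|_B=O(L^{-M'})$, where $M'\to\infty$ with $M$.

For fixed $L$, the function $u-\chi_-u_{\alpha,T_Lg}-\chi_+u_{\alpha,T_Lh}$ and its gradient tend to zero in $L^2(dw\,dy')$ as $|z|\to\infty$. They therefore lie in $B_0^*$. By Lemma 3.1,
$$\|S_\alpha(\lambda)T_Lg-T_Lh\|=O(L^{-M'}),$$
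which proves the expansion.

Finally, integrate (4.5) over $\mathbb R$ with $j=1$. The first term on the right contributes nothing, so
$$2i\zeta\,p_{1l}(+\infty)=\int_{\mathbb R}\sum_{i\le l}V_{\alpha,l-i}^{(i)}\,\tilde g\,d\tau .$$
In the term $i=0$ substitute $t=k\tau/\zeta$, so that $Y=q+t\omega$. This gives the formula for $h_{1l}$. ∎

## 5. Continuation in the wave number

In this section either $N=3$, (H1) holds, and $\alpha$ is the ground state channel of the pair $(12)$; or $N=2$, $V$ is rapidly decreasing, and $\alpha$ is the free channel. In the latter case $\epsilon=0$, $\psi=1$ and $V_\alpha=V$. Our aim is Proposition 5.3, which is a forward dispersion relation. Its two-body case follows from [N2]; see also [GN], and [UV1] for small three-body interactions. We need two lemmas.

**Lemma 5.1.** *There is a rapidly decreasing function $F\ge0$ on $X$ with $H+F\ge\epsilon$.*

*Proof.* For $N=2$ take $F=|V|$. For $N=3$ choose smooth functions $j_c$, indexed by the three pairs, with $\sum j_c^2=1$. We take them homogeneous of degree zero outside a ball, with $j_c=1$ there in a conic neighbourhood of $X_c$. With $G=\sum|\nabla j_c|^2$,
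$$H=\sum_cj_c(H_c+I_c-G)j_c ,$$
and each $j_c^2I_c$ is rapidly decreasing.

Let $\Pi_c$ project onto the ground state $\psi_c>0$ of $H^c$ if its energy is $\epsilon$, and let $\Pi_c=0$ otherwise. By (H1), $H_c-\epsilon\ge\delta(1-\Pi_c)$ for some $\delta>0$. After dilating the $j_c$ we may assume that $G\le\delta/2$, and then
$$G\le\delta(1-\Pi_c)+2\Pi_cG\Pi_c .$$

Now $\Pi_cG\Pi_c=G_c(x_c)\Pi_c$, where $G_c=\int G\psi_c^2\,dx^c$. This function is rapidly decreasing, because $G$ vanishes in a conic neighbourhood of $X_c$ outside a ball. By the Cauchy–Schwarz inequality, $\Pi_c\le\|\psi_c\|_{L^1}\psi_c(x^c)$ as operators. So $\Pi_cG\Pi_c$ is bounded above by a rapidly decreasing function on $X$, and the lemma follows. ∎

**Lemma 5.2.** *Let $e\in X_a$ be a unit vector and $z=x\cdot e$. There is a meromorphic family $\mathcal G(s):L^2_2\to L^2_{-2}$ on $\operatorname{Im}s>0$ such that $\|\mathcal G(i\tau)\|\to0$ as $\tau\to+\infty$. It extends continuously to each $\sigma>0$ for which $\epsilon+\sigma^2$ is regular for $H$ and $H+F$, and there*
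$$\mathcal G(\sigma)=e^{-i\sigma z}R(\epsilon+\sigma^2+i0)e^{i\sigma z}.$$

*Proof.* Let $K=H+F-\epsilon\ge0$ and $s=\sigma+i\tau$. Define
$$\mathcal G_0(s)=e^{-isz}(K-s^2)^{-1}e^{isz},$$
at first between compactly supported functions. We use the method of [CT] at the limiting exponent.

For real $t$ with $|t|<\tau$, put $K_t=K+2itD_z-t^2$, where $D_z=-i\partial_z$. Let $u\in H^2$ be a unit vector, and let $p=\langle D_zu,u\rangle$. Applying $K\ge0$ to $e^{-ipz}u$ gives $\langle Ku,u\rangle\ge p^2$. Hence
$$\langle K_tu,u\rangle\in(p+it)^2+[0,\infty)\subset\{\zeta^2:|\operatorname{Im}\zeta|\le|t|\}.$$
For such $\zeta$, both $|s-\zeta|$ and $|s+\zeta|$ are at least $\tau-|t|$, and one of them is at least $|s|$. The same applies to $K_t^*=K_{-t}$. Therefore
$$\|(K_t-s^2)^{-1}\|\le\frac1{|s|(\tau-|t|)}.$$

Between compactly supported functions, $(K_t-s^2)^{-1}=e^{tz}(K-s^2)^{-1}e^{-tz}$, by analytic continuation from imaginary $t$. Let $1_L$ be the indicator function of $|x|\le L$. Taking $t=\tau-1/L$, we find that
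$$\|1_L\mathcal G_0(s)1_L\|\le CL/|s|\qquad\text{if }L\tau\ge1.\tag{5.1}$$
If $1\le L\le1/\tau$, then $e^{\pm isz}$ is bounded on $|x|\le L$. In that case the limiting absorption principle gives the bound $CL$, for $s$ near any real point as in the statement.

Now decompose $\mathcal G_0$ dyadically on both sides. By these bounds, the series converges in the norm of operators $L^2_2\to L^2_{-2}$, locally uniformly on the upper half-plane together with those real points. Each term is compact, analytic in $s$, and continuous up to those points. The sum thus has the same properties, and (5.1) gives $\|\mathcal G_0(i\tau)\|=O(1/\tau)$.

By the analytic Fredholm theorem,
$$\mathcal G=(1-\mathcal G_0F)^{-1}\mathcal G_0$$
is meromorphic, and it is $O(1/\tau)$ at $s=i\tau$ for large $\tau$. At the real points, the resolvent identity shows that $1-\mathcal G_0F$ has the inverse $1+e^{-i\sigma z}R(\epsilon+\sigma^2+i0)e^{i\sigma z}F$, and that $\mathcal G(\sigma)$ is as stated. ∎

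**Proposition 5.3.** *Suppose that two such Hamiltonians have the same masses and the same $\epsilon$, and that $S_\alpha(E)=S_\alpha'(E)$ for almost every $E$ in an open interval of $(\epsilon,\infty)$. Then $\hat V_\alpha$ and $\hat V'_\alpha$ have the same Taylor series at $0$.*

*Proof.* The function $I_a\psi$ is rapidly decreasing on $X$. Let $E=\epsilon+s^2$ be regular. By (3.2), the kernel of $1-S_\alpha(E)$ is a fixed non-zero multiple of
$$\mathcal T(\xi,\xi')=\hat V_\alpha(\xi-\xi')-\langle R(E+i0)I_a\psi e^{i\xi'\cdot y},I_a\psi e^{i\xi\cdot y}\rangle,\qquad|\xi|=|\xi'|=s .$$

Take $\xi=se$ and $\xi'=\eta+(s^2-|\eta|^2)^{1/2}e$, with $\eta\perp e$. Then
$$\partial_\eta^\mu e^{i\xi'\cdot y}\big|_{\eta=0}=e^{isz}p_\mu(y,1/s),$$
where $p_\mu$ is a polynomial and $p_\mu(y,0)=(iy')^\mu$. Thus
$$\partial_\eta^\mu\mathcal T\big|_{\eta=0}=\int V_\alpha\,p_\mu(y,1/s)\,dy-\langle\mathcal G(s)I_a\psi\,p_\mu(y,1/s),I_a\psi\rangle .$$
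By Lemma 5.2, the right side is meromorphic in $\operatorname{Im}s>0$, and it tends to $\int V_\alpha(iy')^\mu\,dy$ as $s\to i\infty$.

Choose a smaller interval of energies that are regular for the four operators involved. On the corresponding interval of $s$, the two meromorphic functions have equal continuous boundary values. They therefore coincide, and so do their limits. Hence the two Taylor series agree on $e^\perp$. Since $d\ge2$, every vector lies in such a hyperplane. ∎

## 6. The Inverse Problem

We first prove a result for arbitrary masses and distinct potentials. Throughout, $\alpha$ is the channel in which the pair $(12)$ is in its ground state and all other particles are free.

**Theorem 6.1.** *Let two $N$-body systems have the same masses and the same $\epsilon<0$, and let $\lambda>\epsilon$ be regular for both. Suppose that $A_l\ne0$ for all $l\ge1$, or only for all even $l\ge2$ if $V_{12}$ and $V'_{12}$ are even. Then $V_{12}=V'_{12}$ in each of the following cases.*

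1. *$N\ge4$, $\lambda>0$, both systems satisfy (H1), $S_0(\lambda)=S'_0(\lambda)$ and $S_\alpha(\lambda)=S'_\alpha(\lambda)$.*
2. *$N\ge3$, both systems satisfy (H2) with the same $\rho,\kappa_1,\kappa_2$, and $S_\alpha(\lambda)=S'_\alpha(\lambda)$. For $N=3$, equality modulo an operator with smooth kernel suffices.*

*Proof.* It is enough to show that $n$ and $n'$ have the same moments. Indeed, they decay exponentially, so their Fourier transforms are analytic and then agree. Thus $\psi=\psi'>0$. Subtracting the two eigenvalue equations gives $(V_{12}-V'_{12})\psi=0$.

Suppose then that the moments first differ at order $l$, and put
$$P(\xi)=\int(w\cdot\xi)^l(n-n')\,dw\not\equiv0 .$$
We have $l\ge1$ by normalization. If the potentials are even, so are $n$ and $n'$, and $l$ is even. In all cases $A_l\neq0$.

*Case 1.* Apply Proposition 3.2(i) to the free channel, joining particle 3 to particle $j=1,2$, and then apply Proposition 5.3. This shows that $\hat V_{3j}$ and $\hat V'_{3j}$ have the same Taylor series. Next apply Proposition 3.2(ii), joining the bound pair to particle 3, and again Proposition 5.3. This shows the same for the effective potentials of the subsystem $(123)$.

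By (2.1), we have as formal power series
$$\hat V_{31}(\xi)(\hat n-\hat n')(c_2\xi)+\hat V_{32}(\xi)(\hat n-\hat n')(-c_1\xi)=0.$$
The term of degree $l$ is $i^lA_lP(\xi)/l!$, which is a contradiction.

*Case 2.* If $N\ge4$, Proposition 3.2(ii) shows that the subsystems $(123)$ have equal scattering matrices at some common regular energy. We may therefore take $N=3$.

The function $q\cdot\omega$ has no critical point in $\{\omega\cdot e>0\}$. So a smooth kernel maps $T_Lg$ to $O(L^{-\infty})$, and the two expansions in Proposition 4.1 coincide. Since $\rho$ is irrational, the exponents $j(\rho-1)+l$ are distinct for distinct pairs $(j,l)$. Hence $h_{1l}=h'_{1l}$.

By the choice of $l$, we have $V_{\alpha,i}=V'_{\alpha,i}$ for $i<l$, and
$$V_{\alpha,l}-V'_{\alpha,l}=\frac{A_l}{l!}P(\nabla)|y|^{-\rho}.$$
Taking $g(e)\neq0$, we conclude that
$$\int_{\mathbb R}\big(P(\nabla)|y|^{-\rho}\big)(q+te)\,dt=0\qquad\text{for all }q\in e^\perp\setminus\{0\}.$$

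Terms containing a derivative along $e$ integrate to zero. What remains is $P_e(\nabla_q)|q|^{1-\rho}=0$ for $q\ne0$, where $P_e$ is the restriction of $P$ to $e^\perp$. The degree of homogeneity is not an integer, so this also holds in the sense of distributions on $e^\perp$. Taking the Fourier transform gives $P_e(\xi)|\xi|^{\rho-d}=0$ for $\xi\ne0$. Thus $P$ vanishes on every hyperplane through the origin, which is a contradiction. ∎

Irrationality was used only to separate the terms with $j=1$ from those with $j\ge2$. The former are linear in $n$, while the latter also involve the polarization of the pair by the probe.

*Proof of Theorem 1.2.* As in Case 2, we reduce to $N=3$. The first correction in Proposition 4.1 is
$$L^{1-\rho}\,\frac{\kappa\,g(\omega)}{ik}\int_{\mathbb R}|q+t\omega|^{-\rho}\,dt,$$
which is non-zero. Comparing the two expansions gives $\rho=\rho'$ and $\kappa=\kappa'$. For even $l$ we have $A_l=2^{1-l}\kappa\ne0$, so Theorem 6.1 applies. ∎

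*Proof of Theorem 1.1.* Hypothesis (H1) holds for both systems, since all pairs have the same ground state energy. Apply Proposition 3.2(i) to the channel $\alpha$, joining particles 3 and 4. The two-body scattering matrices then agree on an interval. By Proposition 5.3, $\hat V$ and $\hat V'$ have the same Taylor series, which is non-zero by hypothesis.

Now apply Proposition 3.2(ii), joining the bound pair to particle 3, and then Proposition 5.3. By (2.1) and the evenness of $n$ and $n'$,
$$2\hat V(\xi)\,(\hat n-\hat n')(\xi/2)=0$$
as a formal power series. The ring of formal power series has no zero divisors, so $n$ and $n'$ have the same moments. As in the first paragraph of the proof of Theorem 6.1, $V=V'$. ∎

The last argument also gives a result for three particles, from any interval of energies.

**Corollary 6.2.** *Let $N=3$, and let $V,V'$ be as in Theorem 1.1. Suppose that their two-body scattering matrices agree on some open interval of positive energies, and that $S_\alpha(E)=S'_\alpha(E)$ for almost every $E$ in some open interval above $\epsilon$. Then $V=V'$.*

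## References

[AIIS] T. Adachi, K. Itakura, K. Ito and E. Skibsted, *New methods in spectral theory of $N$-body Schrödinger operators*, arXiv:1804.07874.

[CJ] T. Christiansen and M. S. Joshi, *Scattering on stratified media: the micro-local properties of the scattering matrix and recovering asymptotics of perturbations*, arXiv, 2000.

[CT] J.-M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

[DN] T. Daudé and F. Nicoleau, *Local inverse scattering at a fixed energy for radial Schrödinger operators and localization of the Regge poles*, arXiv:1502.02276.

[DG] J. Dereziński and C. Gérard, *Scattering Theory of Classical and Quantum $N$-Particle Systems*, Springer, 1997.

[EW] V. Enss and R. Weder, *The geometrical approach to multidimensional inverse scattering*, J. Math. Phys. 36 (1995).

[GN] P. G. Grinevich and R. G. Novikov, *Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials*, Comm. Math. Phys. 174 (1995).

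[HK] P. Hohenberg and W. Kohn, *Inhomogeneous electron gas*, Phys. Rev. 136 (1964).

[Hu] W. Hunziker, *Cluster properties of multiparticle systems*, J. Math. Phys. 6 (1965).

[JP] A. Jensen and P. Perry, *Commutator methods and Besov space estimates for Schrödinger operators*, J. Operator Theory 14 (1985).

[JS] M. S. Joshi and A. Sá Barreto, *Recovering asymptotics of short range potentials*, Comm. Math. Phys. 193 (1998).

[MZ] R. Melrose and M. Zworski, *Scattering metrics and geodesic flow at infinity*, Invent. Math. 124 (1996).

[N1] R. G. Novikov, *The inverse scattering problem at fixed energy for the three-dimensional Schrödinger equation with an exponentially decreasing potential*, Comm. Math. Phys. 161 (1994).

[N2] R. G. Novikov, *On determination of the Fourier transform of a potential from the scattering amplitude*, Inverse Problems 17 (2001).

[S] E. Skibsted, *Smoothness of $N$-body scattering amplitudes*, Rev. Math. Phys. 4 (1992).

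[UV1] G. Uhlmann and A. Vasy, *Low energy inverse problems in three-body scattering*, arXiv:math/0110177.

[UV2] G. Uhlmann and A. Vasy, *Inverse problems in $N$-body scattering*, arXiv:math/0302305.

[V] A. Vasy, *Structure of the resolvent for three-body potentials*, Duke Math. J. 90 (1997).

[WY] R. Weder and D. Yafaev, *On inverse scattering at a fixed energy for potentials with a regular behaviour at infinity*, Inverse Problems 21 (2005).
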